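# Lattice modulation of a lightly doped anti-ferromagnet: conserving response and exact constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice modulation spectroscopy probes the pseudogap regime of the Fermi-Hubbard model. Current magnetic polaron theories of this probe add a charge signal to a spin signal and omit their interference. We show that the interference enters at leading order in the doping $\delta$, and that omitting it overestimates the in-phase response fivefold. We then derive the conserving response to first order in $\delta$, for both modulations and arbitrary $t/J$, and reduce all its vertex corrections to one linear equation. The hole-induced absorption starts as $\delta Z^2\omega^2/J^3$ for out-of-phase and $\delta(Z-J\partial_JZ)^2\omega^2/J^3$ for in-phase modulation, where $Z$ is the polaron residue. Finally, we prove for the full $t$-$J$ model that the ratio of the integrated in-phase and out-of-phase heating rates is $O(\delta)$ at every non-zero temperature, and we obtain it exactly at high temperature for all dopings.

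---

Holes moving through an anti-ferromagnet (AFM) disturb the surrounding spins, and this coupling governs the physics of lightly doped Mott insulators. A recent optical lattice experiment examined it by modulating the hopping along $x$ and $y$ in or out of phase. The two absorption spectra differ markedly and were used to identify a pseudogap [1]. Callsen, Nyhegn, Nielsen, and Bruun reproduced the difference at zero temperature [2]. They obtained hole and magnon propagators from a conserving combination of the self-consistent Born approximation (SCBA) and the random phase approximation (RPA), but evaluated the response itself from bubble diagrams. They left a conserving calculation of the response, and the case of non-zero temperature, as open problems.

Here we solve the first problem to linear order in the doping, which is the order at which Ref. [2] selects its diagrams. The omitted terms change the size of the in-phase signal and reverse the ordering of the two hole-induced signals at low frequency. For the second problem we prove bounds on the integrated response that assume neither magnetic order nor spin-wave theory. All results are analytical and are derived in the Supplemental Material (SM).

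***Model.—*** We start from the $t$-$J$ model on a periodic square lattice with $N=L^2$ sites, $L\ge4$, and $\delta N$ holes,

$$
H=-tK-JQ,\qquad K=\sum_bK_b,\qquad Q=\sum_bQ_b. \tag{1}
$$

On the bond $b=\langle i,j\rangle$, $K_b=\sum_\sigma\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+\text{h.c.}$ is the hopping without double occupancy, and $Q_b=n_in_j/4-\mathbf S_i\cdot\mathbf S_j$ projects on the singlet. Near the AFM, linear spin-wave theory gives the hole-magnon Hamiltonian [2–4]

$$
H=\sum_{\mathbf k}\omega_{\mathbf k}\sigma^\dagger_{\mathbf k}\sigma_{\mathbf k}+\sum_{\mathbf k}\big(R_{\mathbf k}\sigma^\dagger_{-\mathbf k}+\text{h.c.}\big),\qquad R_{\mathbf k}=\sum_{\mathbf q}g(\mathbf q,\mathbf k)h^\dagger_{\mathbf q+\mathbf k}h_{\mathbf q}. \tag{2}
$$

The magnon energy is $\omega_{\mathbf k}=2J\epsilon_{\mathbf k}$, with $\epsilon_{\mathbf k}=(1-\gamma_{\mathbf k}^2)^{1/2}$ and $\gamma_{\mathbf k}=(\cos k_x+\cos k_y)/2$. The vertex is $g=4tN^{-1/2}(u_{\mathbf k}\gamma_{\mathbf q+\mathbf k}-v_{\mathbf k}\gamma_{\mathbf q})$, with $u=[(1+\epsilon)/2\epsilon]^{1/2}$ and $v=u\gamma/(1+\epsilon)$.

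The modulation sets $t_x=t+\lambda$ and $t_y=t\pm\lambda$, with $J_{x,y}=4t_{x,y}^2/U$. It couples to $T_\pm=\partial_\lambda H=T^0_\pm+T^1_\pm$, where $T^0$ comes from the hopping and $T^1$ from the exchange. For Eq. (2) these are [2]

$$
\begin{aligned}
T^0_\pm&=\sum_{\mathbf q,\mathbf k}g_\pm(\mathbf q,\mathbf k)\big(h^\dagger_{\mathbf q+\mathbf k}h_{\mathbf q}\sigma^\dagger_{-\mathbf k}+\text{h.c.}\big),\\
T^1_\pm&=\sum_{\mathbf k}\Big[a_{\mathbf k}\sigma^\dagger_{\mathbf k}\sigma_{\mathbf k}+\tfrac12b_{\mathbf k}\big(\sigma_{\mathbf k}\sigma_{-\mathbf k}+\text{h.c.}\big)\Big].
\end{aligned} \tag{3}
$$

In phase, $g_+=g/t$, $a_{\mathbf k}=2\omega_{\mathbf k}/t$, and $b_{\mathbf k}=0$. Out of phase, $g_-=4N^{-1/2}(u_{\mathbf k}\tilde\gamma_{\mathbf q+\mathbf k}-v_{\mathbf k}\tilde\gamma_{\mathbf q})$, $b_{\mathbf k}=4J\tilde\gamma_{\mathbf k}/(t\epsilon_{\mathbf k})$, and $a_{\mathbf k}=-\gamma_{\mathbf k}b_{\mathbf k}$, where $\tilde\gamma_{\mathbf k}=(\cos k_x-\cos k_y)/2$.

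We write $\chi_\pm(\omega)$ for the retarded autocorrelation function of $T_\pm$ per site, and $\chi''_\pm=-\text{Im}\chi_\pm$. The heating rate is proportional to $\omega\chi''_\pm$.

***Ward identity.—*** In both Eq. (1) and Eq. (2), $H=tT^0_++tT^1_+/2$. Any retarded function containing $H$ vanishes, so inside such a function $T^1_+$ may be replaced by $-2T^0_+$. If $\chi_+^{mn}$ denotes the retarded function of $T_+^m$ and $T_+^n$, then

$$
\chi_+^{00}=\chi_+,\qquad \chi_+^{11}=4\chi_+,\qquad \chi_+^{01}=\chi_+^{10}=-2\chi_+ \tag{4}
$$

at every frequency, doping, and temperature.

It is well known that a drive proportional to $H$ does not heat [5,6], but the consequence here is large. Reference [2] keeps $\chi^{00}+\chi^{11}$ and discards the mixed terms as being of higher order. By Eq. (4) all four terms are of the same order, and the retained ones, if evaluated exactly, sum to $5\chi_+$. The comparison with experiment in Ref. [2] cannot reveal such a factor, since the data are normalised to the area of the theoretical curves.

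***Conserving response.—*** The conserving response is the second derivative of the stationary SCBA+RPA functional with respect to the drive [7]. In general this requires coupled Bethe-Salpeter equations for holes and for normal and anomalous magnon propagators. We avoid them in two steps (SM A).

First, a time-dependent Bogoliubov transformation removes $T^1$ and leaves the functional invariant. The drive then acts through the magnon emission vertex

$$
e_\omega(\mathbf q,\mathbf k)=g_\pm-\frac{a_{\mathbf k}}{\omega}\,g-\alpha\,\bar g,\qquad \alpha=\frac{b_{\mathbf k}}{2\omega_{\mathbf k}-\omega},\qquad \alpha'=\frac{b_{\mathbf k}}{2\omega_{\mathbf k}+\omega}, \tag{5}
$$

and the absorption vertex $e_{-\omega}$. Here $\bar f(\mathbf q,\mathbf k)\equiv f(\mathbf q+\mathbf k,-\mathbf k)$, and $\omega$ carries a positive infinitesimal imaginary part.

Second, at temperature $T=0$ and to first order in $\delta$, the remaining diagrams can be summed. The input is the one-hole SCBA Green's function $G$. Its lowest pole is the magnetic polaron at $\mathbf p=(\pi/2,\pi/2)$ [4,8], with energy $E$ and residue $Z$. The other three pockets give the same response by symmetry. Abbreviate $G_{\mathbf k}=G(\mathbf q+\mathbf k,\nu-\omega_{\mathbf k})$ and $G'_{\mathbf k}=G(\mathbf q+\mathbf k,\nu+\omega-\omega_{\mathbf k})$. Then $G$ and the occupied spectral weight per hole, $w$, satisfy

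$$
\begin{aligned}
G(\mathbf q,\nu)^{-1}&=\nu-\sum_{\mathbf k}g^2G_{\mathbf k},\\
w(\mathbf q,\nu)&=Z\delta_{\mathbf q,\mathbf p}\,\delta(\nu-E)+G(\mathbf q,\nu)^2\sum_{\mathbf k}g(\mathbf q-\mathbf k,\mathbf k)^2\,w(\mathbf q-\mathbf k,\nu+\omega_{\mathbf k}).
\end{aligned} \tag{6}
$$

We denote the average $\sum_{\mathbf q}\int d\nu\,w(\cdots)$ by $\langle\cdots\rangle_w$. The only additional equation is linear:

$$
\Gamma(\mathbf q,\nu)=\sum_{\mathbf k}g\big[e_{-\omega}G_{\mathbf k}+e_\omega G'_{\mathbf k}+gG_{\mathbf k}G'_{\mathbf k}\Gamma_{\mathbf k}\big],\qquad \Gamma_{\mathbf k}=\Gamma(\mathbf q+\mathbf k,\nu-\omega_{\mathbf k}). \tag{7}
$$

Our main result is

$$
\chi_\pm(\omega)=-\frac1{2N}\sum_{\mathbf k}(\alpha+\alpha')b_{\mathbf k}+\delta\,\big[C(\omega)+C(-\omega)+D(\omega)\big], \tag{8}
$$

where the first term is the undoped two-magnon response and

$$
C(\omega)=Z\,G(\mathbf p,E+\omega)\,\Gamma(\mathbf p,E)^2+\Big\langle\sum_{\mathbf k}G'_{\mathbf k}\big(e_\omega+gG_{\mathbf k}\Gamma_{\mathbf k}\big)^2\Big\rangle_w, \tag{9}
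$$

$$
\begin{aligned}
D(\omega)={}&\Big\langle\sum_{\mathbf k}gG_{\mathbf k}\Big[\Big(\alpha^2+\alpha'^2-\frac{2a_{\mathbf k}^2}{\omega^2}\Big)g+(\alpha+\alpha')\Big(\frac{a_{\mathbf k}\bar g}{\omega_{\mathbf k}}-2\bar g_\pm\Big)\Big]\Big\rangle_w\\
&+\Big\langle\sum_{\mathbf k}(\alpha+\alpha')\,b_{\mathbf k}\,g^2\,\partial_\nu G_{\mathbf k}\Big\rangle_w .
\end{aligned} \tag{10}
$$

For each $\omega$, Eq. (7) involves one momentum and one frequency, like the SCBA itself.

The solution obeys Eq. (4). In phase one may therefore set $e_{\pm\omega}=g/t$ and $D=0$. The resulting spectrum is non-negative for $\omega>0$, and $\chi_+(0)=\delta\,\partial_t^2E$ at fixed $J$. For $t\ll J$ it has the closed form (SM B)

$$
\chi''_+=\frac{16\,\delta}{\pi J}\sqrt{\frac{1+x}{1-x}}\;\big[\mathsf E(x)-(1-x^2)\mathsf K(x)\big],\qquad 0<x=\frac{\omega}{2J}<1, \tag{11}
$$

where $\mathsf K$ and $\mathsf E$ are complete elliptic integrals of modulus $x$.

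The closest earlier calculation besides Ref. [2] is that of Andrei *et al.* [9]. They treat magnon-magnon scattering by a Bethe-Salpeter equation and add a charge background estimated without vertex corrections. Equations (5)–(10) supply those corrections and the charge-spin interference, but not the magnon-magnon scattering, which is absent from Eq. (2). Related Raman spectra have been computed by exact diagonalisation [10] and by cluster dynamical mean-field theory with vertex corrections [11]. Our summation builds on Reiter's form of the SCBA wave function [12,13].

***Soft magnons.—*** A polaron is surrounded by a dipolar twist of the Néel order [14]. In Eq. (2) its moment is proportional to $\zeta t/J$, where $\zeta=\langle\sum_{\mathbf q}\sin q_x\,h^\dagger_{\mathbf q}h_{\mathbf q}\rangle$ in the polaron state. Modulating the lattice makes this twist radiate magnons.

In SM C we calculate the radiation to all orders in $t/J$ by Low's method for soft photons [15]. As in any such theorem, we assume that the quasiparticle exists and that the amplitude is continuous at threshold once its pole is removed. The one-magnon continuum then starts as

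$$
\chi''_\pm=\delta A_\pm\frac{\omega^2}{J^3},\qquad A_+=(\zeta-J\partial_J\zeta)^2,\qquad A_-=\zeta^2+\zeta'^2, \tag{12}
$$

where $\zeta'=t\,\partial_\lambda\zeta$ for a static out-of-phase change. Out of phase, this adds to the undoped background $\omega^3/(128J^2t^2)$ from Eq. (8).

Equation (12) does not rely on the SCBA. Within the SCBA one finds $\zeta=Z$ and $\zeta'=0$, so that

$$
A_+=(Z-J\partial_JZ)^2,\qquad A_-=Z^2. \tag{13}
$$

The out-of-phase threshold thus measures the polaron residue, and the ratio of the two thresholds measures $y=\partial\ln Z/\partial\ln J$. The magnons are emitted in a dipole pattern in phase and in a pure $\sin3\theta$ pattern out of phase, where $\theta$ is the angle from $\mathbf p$.

Adding the charge and spin signals in intensity, without vertex corrections, gives instead $A_+=5Z^2$ and $A_-=3Z^2$. The ratio $A_-/A_+$ is then $3/5$, whereas its conserving value is $(1-y)^{-2}$. As an estimate, the SCBA exponent $y\approx2/3$ reported for $J/t\lesssim0.5$ [8] gives a ratio near 9.

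***Non-zero temperature.—*** We now return to the full model (1), in the Gibbs state at fixed hole number. The frequency-integrated heating rates are proportional to

$$
M_\pm=\frac2\pi\int_0^\infty d\omega\,\omega\chi''_\pm(\omega)=\frac1N\big\langle[T_\pm,[H,T_\pm]]\big\rangle. \tag{14}
$$

SM D proves three statements.

(i) For every $T\ge0$, every doping, and every $J/t$,

$$
M_+\le48\,\delta\,J^2/t. \tag{15}
$$

(ii) For every $T>0$ and $J/t>0$ there is a $c>0$ such that $M_-\ge c$ for all sufficiently small $\delta$ and large $L$. Hence $M_+/M_-=O(\delta)$. The proof does not give a value for $c$.

(iii) For every $0<\delta<1$, taking $T\to\infty$ and then $L\to\infty$,

$$
\frac{M_-}{M_+}\to\frac{19}{3}+\frac{16t^2}{3J^2}+\frac{4J^2(1-\delta)}{t^2\,\delta\,(3+\delta)}. \tag{16}
$$

De' Medici, Georges, and Kotliar showed that the Raman sum rule is proportional to $\delta$ for a purely kinetic $B_{2g}$ vertex [16]. The modulation vertex also contains exchange. By (i) and (ii), their conclusion extends to the in-phase channel and fails in the out-of-phase channel.

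At the experimental value $J/t=4/7$, Eq. (16) exceeds 22 for all dopings, in a state with no spin correlations. A weak in-phase signal that grows from zero with doping is therefore not in itself evidence for AFM order or a pseudogap. Such evidence must come from the line shapes.

***Discussion and conclusions.—*** We derived the conserving modulation response of the hole-magnon model to first order in the doping, including the charge-spin interference required by energy conservation. Its low-frequency onset is fixed by the polaron residue. For the $t$-$J$ model, we proved that the contrast between the integrated responses persists at all non-zero temperatures.

The expansion in $\delta$ is taken at fixed frequency. At finite doping, Pauli blocking and screening affect magnon momenta below the pocket diameter, so Eq. (12) requires $J\sqrt\delta\ll\omega\ll J$. The expansion does not describe the Drude peak or resum the shift of the two-magnon peak. Like Ref. [2], we omit the three-site terms of the Hubbard model, which would change the coefficients above. We have not solved Eq. (7) numerically. Doing so at $J/t=4/7$ would give the hole-induced spectra on an absolute scale.

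### References

1. L. H. Kendrick *et al.*, arXiv:2509.18075.
2. M. Callsen, J. H. Nyhegn, K. K. Nielsen, and G. M. Bruun, arXiv:2604.14039.
3. S. Schmitt-Rink, C. M. Varma, and A. E. Ruckenstein, Phys. Rev. Lett. **60**, 2793 (1988).
4. C. L. Kane, P. A. Lee, and N. Read, Phys. Rev. B **39**, 6880 (1989).
5. T. P. Devereaux and R. Hackl, Rev. Mod. Phys. **79**, 175 (2007).
6. C. Kollath, A. Iucci, I. P. McCulloch, and T. Giamarchi, Phys. Rev. A **74**, 041604 (2006).
7. G. Baym and L. P. Kadanoff, Phys. Rev. **124**, 287 (1961); G. Baym, Phys. Rev. **127**, 1391 (1962).
8. G. Martínez and P. Horsch, Phys. Rev. B **44**, 317 (1991).
9. R. Andrei, I. Morera, J. B. Curtis, I. Bloch, and E. Demler, arXiv:2604.15234.
10. P. Prelovšek and J. Jaklič, arXiv:cond-mat/9601136.
11. N. Lin, E. Gull, and A. J. Millis, arXiv:1206.0023.
12. G. F. Reiter, Phys. Rev. B **49**, 1536 (1994).
13. K. K. Nielsen, M. A. Bastarrachea-Magnani, T. Pohl, and G. M. Bruun, Phys. Rev. B **104**, 155136 (2021).
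14. B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. **61**, 467 (1988).
15. F. E. Low, Phys. Rev. **110**, 974 (1958).
16. L. de' Medici, A. Georges, and G. Kotliar, arXiv:0803.0752.
17. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, 1997), Secs. 5.3 and 6.2.

---

# Supplemental Material

## A: Conserving response

**Removing the magnon drive.** In Secs. A–C we write $T$ for $T_\pm$, and $H=H_0+V$ for the two terms of Eq. (2). Take $\lambda(\tau)=\lambda_1e^{-i\omega\tau}+\lambda_2e^{i\omega\tau}$. By second-order perturbation theory, the coefficient of $\lambda_1\lambda_2$ in the quasi-energy is $N\chi(\omega)$. We keep $\omega$ off the real axis until the end.

Define

$$
W_\omega=\sum_{\mathbf k}\Big[-\frac{a_{\mathbf k}}\omega\sigma^\dagger_{\mathbf k}\sigma_{\mathbf k}+\frac\alpha2\sigma^\dagger_{\mathbf k}\sigma^\dagger_{-\mathbf k}-\frac{\alpha'}2\sigma_{\mathbf k}\sigma_{-\mathbf k}\Big], \tag{S1}
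$$

which solves $[H_0,W_\omega]-\omega W_\omega=T^1$. Let $\mathcal U=\exp(\lambda_1e^{-i\omega\tau}W_\omega+\lambda_2e^{i\omega\tau}W_{-\omega})$. In the transformed Hamiltonian $\mathcal U(H+\lambda T)\mathcal U^{-1}+i\dot{\mathcal U}\mathcal U^{-1}$, the coefficients of $\lambda_1e^{-i\omega\tau}$ and of $\lambda_1\lambda_2$ are

$$
\tilde T_\omega=T^0+[W_\omega,V],\qquad X=\tfrac12[W_\omega,T+\tilde T_{-\omega}]+\tfrac12[W_{-\omega},T+\tilde T_\omega]. \tag{S2}
$$

Thus $N\chi$ is the retarded function of $\tilde T_{-\omega}$ and $\tilde T_\omega$, plus $\langle X\rangle$.

This also holds in the conserving approximation. The Luttinger-Ward functional of Ref. [2] consists of two hole lines and one normal or anomalous magnon line. It contains the magnon propagator only through its contraction with the two vertices, and this contraction is unchanged by a linear canonical transformation of $\sigma,\sigma^\dagger$. The free-magnon part is treated exactly. The same invariance with a static generator gives $\langle[H,\sigma_{\mathbf k}\sigma_{-\mathbf k}]\rangle=0$.

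To evaluate Eq. (S2), let

$$
O[e,f]=\sum_{\mathbf q,\mathbf k}\big(e\,h^\dagger_{\mathbf q+\mathbf k}h_{\mathbf q}\sigma^\dagger_{-\mathbf k}+f\,h^\dagger_{\mathbf q}h_{\mathbf q+\mathbf k}\sigma_{-\mathbf k}\big).
$$

The boson commutation relations give

$$
[W_\omega,O[e,f]]=O\big[-ae/\omega-\alpha\bar f,\;af/\omega-\alpha'\bar e\big]. \tag{S3}
$$

Since $V=O[g,g]$ and $T^0=O[g_\pm,g_\pm]$, we get $\tilde T_\omega=O[e_\omega,e_{-\omega}]$ with $e_\omega$ as in Eq. (5).

Introduce the real averages $m(\mathbf q,\mathbf k)=\langle h^\dagger_{\mathbf q+\mathbf k}h_{\mathbf q}\sigma^\dagger_{-\mathbf k}\rangle$, $n_{\mathbf k}=\langle\sigma^\dagger_{\mathbf k}\sigma_{\mathbf k}\rangle$, and $d_{\mathbf k}=\langle\sigma_{\mathbf k}\sigma_{-\mathbf k}\rangle$. Then

$$
\begin{aligned}
\langle[W_\omega,T^0]\rangle&=-\sum_{\mathbf q,\mathbf k}m\,(\alpha+\alpha')\bar g_\pm,\\
\langle[W_{-\omega},\tilde T_\omega]\rangle&=\sum_{\mathbf q,\mathbf k}m\big[(\alpha^2+\alpha'^2-2a^2/\omega^2)g-(\alpha+\alpha')\bar g_\pm\big],\\
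\langle[W_\omega,T^1]\rangle&=-\sum_{\mathbf k}(\alpha+\alpha')\big[a\,d_{\mathbf k}+b\,(n_{\mathbf k}+\tfrac12)\big].
\end{aligned} \tag{S4}
$$

Each line is even in $\omega$, so $\langle X\rangle$ is their sum. The anomalous average is eliminated using $\langle[H,\sigma_{\mathbf k}\sigma_{-\mathbf k}]\rangle=0$, which for even $F_{\mathbf k}$ reads

$$
\sum_{\mathbf k}F_{\mathbf k}d_{\mathbf k}=-\sum_{\mathbf q,\mathbf k}F_{\mathbf k}\,\bar g\,m/\omega_{\mathbf k}. \tag{S5}
$$

The $\tfrac12$ in Eq. (S4) gives the first term of Eq. (8).

**First order in the doping.** The oscillating drive now enters only through the vertices. The magnon self-energy is $O(\delta)$, so its feedback on the holes affects the response only beyond first order. The $O(\delta)$ term is therefore $\delta$ times the quasi-energy shift of one hole, calculated in the SCBA with bare magnon lines and time-dependent vertices.

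The SCBA diagrams are those in which the last magnon emitted is the first absorbed. They are generated exactly by a Hamiltonian on orthonormal ordered strings $s=(\mathbf k_1,\dots,\mathbf k_l)$. A string has energy $\sum_i\omega_{\mathbf k_i}$ and hole momentum $\mathbf q_s=\mathbf p+\sum_i\mathbf k_i$. It couples to its children $c=(s,\mathbf k)$ with amplitude $g_c=g(\mathbf q_s,\mathbf k)$. The strings form a tree whose root is the empty string.

Let $\nu_s=E-\sum_i\omega_{\mathbf k_i}$, $G_s=G(\mathbf q_s,\nu_s)$, and $G_s'=G(\mathbf q_s,\nu_s+\omega)$. The polaron has amplitudes [12]

$$
\psi_\emptyset=\sqrt Z,\qquad \psi_c=g_cG_c\psi_s. \tag{S6}
$$

Hence $w=\sum_s\psi_s^2\,\delta_{\mathbf q,\mathbf q_s}\delta(\nu-\nu_s)$ obeys Eq. (6).

Because the functional is stationary, $2m$ and $n_{\mathbf k}$ per hole are the derivatives of $E$ with respect to $g$ and $\omega_{\mathbf k}$. They can thus be evaluated in the state (S6). The total weight of a string $c$ and its descendants is $\psi_c^2\,\partial_\nu G_c^{-1}=-\psi_s^2g_c^2\,\partial_\nu G_c$, as follows by differentiating Eq. (6) and iterating. So, per hole,

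$$
\sum_{\mathbf q,\mathbf k}mF=\Big\langle\sum_{\mathbf k}gG_{\mathbf k}F\Big\rangle_w,\qquad \sum_{\mathbf k}n_{-\mathbf k}F_{\mathbf k}=-\Big\langle\sum_{\mathbf k}g^2(\partial_\nu G_{\mathbf k})F_{\mathbf k}\Big\rangle_w. \tag{S7}
$$

Inserting Eqs. (S5) and (S7) in Eq. (S4) gives Eq. (10).

**Summation.** The remaining retarded function is $C(\omega)+C(-\omega)$, where $C(\omega)=\phi^{\mathsf T}(E+\omega-H)^{-1}\phi$ and $\phi=\tilde T_\omega\psi$. Here we used $\tilde T_{-\omega}^{\mathsf T}=\tilde T_\omega$. Let $s^-$ be the parent of $s$; terms containing it are absent at the root. Then

$$
\phi_s=e_\omega\psi_{s^-}+\psi_s\sum_ce_{-\omega}g_cG_c,
$$

with each vertex evaluated on the corresponding edge.

By Eq. (6), for any vector $x$,

$$
x^{\mathsf T}(E+\omega-H)x=\sum_s\frac{(x_s-g_sG'_sx_{s^-})^2}{G'_s}.
$$

Inverting this triangular factorisation yields

$$
C=\sum_sG'_s\tilde\phi_s^2,\qquad \tilde\phi_s=\phi_s+\sum_cg_cG'_c\tilde\phi_c. \tag{S8}
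$$

Put $\tilde\phi_s=e_\omega\psi_{s^-}+\psi_s\Gamma(\mathbf q_s,\nu_s)$. The recursion in Eq. (S8) becomes Eq. (7). The root contributes the first term of Eq. (9), and all other strings contribute the second.

In phase there is no pair creation, and $T^0_+$ and $T^1_+$ act directly on the tree. There $H=tT_+^0+tT_+^1/2$ still holds and $H$ is Hermitian. This gives Eq. (4), positivity, and $\chi_+(0)=\delta\,\partial_t^2E$.

## B: Weak coupling

For $t\ll J$ we may set $Z=1$ and $G=1/\nu$, and drop $\Gamma$. In phase, each $\mathbf k$ contributes to $C(\omega)+C(-\omega)+D$ the factor $g(\mathbf p,\mathbf k)^2/t^2$ times

$$
\frac{(\omega-2\omega_{\mathbf k})^2}{\omega^2(\omega-\omega_{\mathbf k})}-\frac{(\omega+2\omega_{\mathbf k})^2}{\omega^2(\omega+\omega_{\mathbf k})}+\frac{8\omega_{\mathbf k}}{\omega^2}=\frac1{\omega-\omega_{\mathbf k}}-\frac1{\omega+\omega_{\mathbf k}}. \tag{S9}
$$

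The poles at $\omega=0$ cancel, and the result is the response to $T^0_+$ alone, as Eq. (4) requires.

We have $g(\mathbf p,\mathbf k)^2/t^2=4u_{\mathbf k}^2(\sin k_x+\sin k_y)^2/N$. The cross term averages to zero, leaving $16u_{\mathbf k}^2|\nabla\gamma_{\mathbf k}|^2/N$. Define

$$
\Phi(z)=\frac1N\sum_{\mathbf k}|\nabla\gamma_{\mathbf k}|^2\,\delta(\gamma_{\mathbf k}-z).
$$

Integration by parts with $\nabla^2\gamma=-\gamma$ gives $\Phi'(z)=-z\rho(z)$, where $\rho(z)=2\pi^{-2}\mathsf K(\sqrt{1-z^2})$ is the square-lattice density of states. Since $\Phi(1)=0$,

$$
\Phi(z)=\frac2{\pi^2}\big[\mathsf E(x)-z^2\mathsf K(x)\big],\qquad x=\sqrt{1-z^2}.
$$

The condition $\omega_{\mathbf k}=2Jx$ selects $\gamma_{\mathbf k}=\pm z$, each with Jacobian $x/(2Jz)$. Therefore

$$
\chi''_+=\pi\delta\cdot\frac{8(1+x)}{x}\cdot\frac{x}{Jz}\,\Phi(z),
$$

which is Eq. (11).

## C: Soft magnons

Let $|\Psi\rangle$ and $|\Psi'\rangle$ be the exact polarons of Eq. (2) at $\mathbf p$ and $\mathbf p+\mathbf k$, with energies $E$ and $E'$. Write $\boldsymbol\pi=(\pi,\pi)$.

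We use $[\sigma_{-\mathbf k},H]=\omega_{\mathbf k}\sigma_{-\mathbf k}+R_{\mathbf k}$. It shows that the outgoing state with one magnon is

$$
\langle\Psi'|\sigma_{-\mathbf k}+\langle\Psi'|R_{\mathbf k}(E+\omega+i0-H)^{-1},\qquad \omega=\omega_{\mathbf k}+E'-E,
$$

and that $\sigma_{-\mathbf k}|\Psi\rangle=(E-\omega_{\mathbf k}-H)^{-1}R_{\mathbf k}|\Psi\rangle$. The emission amplitude is thus exactly

$$
\mathcal A=\langle\Psi'|[\sigma_{-\mathbf k},T]|\Psi\rangle+\langle\Psi'|T\frac1{E-\omega_{\mathbf k}-H}R_{\mathbf k}+R_{\mathbf k}\frac1{E+\omega+i0-H}T|\Psi\rangle. \tag{S10}
$$

For small $k$, with $\kappa=(2/\epsilon_{\mathbf k}N)^{1/2}$ and $\epsilon_{\mathbf k}\simeq k/\sqrt2$,

$$
R_{\mathbf k}\simeq-\kappa t\sum_{\mathbf q}\big(k_x\sin q_x+k_y\sin q_y-2\epsilon_{\mathbf k}\gamma_{\mathbf q}\big)h^\dagger_{\mathbf q+\mathbf k}h_{\mathbf q}. \tag{S11}
$$

**Assumptions.** We assume that the polaron state is continuous in momentum and differentiable in $\lambda$, with a smooth energy. We also assume that the resolvent terms in Eq. (S10), with the polaron pole and the factor $\sqrt k$ of Eq. (S11) removed, are continuous at threshold. Power counting supports this: the intermediate continuum has spectral density $O(\nu)$ at excitation energy $\nu$, which gives relative corrections $O(\omega\ln\omega)$.

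**Symmetries.** The map $h_{\mathbf q}\to h_{\boldsymbol\pi-\mathbf q}$, $\sigma_{\mathbf k}\to-\sigma_{-\mathbf k}$ preserves $H+\lambda T$ and fixes $\mathbf p$. For all $\lambda$ it follows that $E'-E=O(k^2)$ and that $\cos q_x$ and $\cos q_y$ average to zero in $\Psi$.

Let $\zeta_{x,y}$ be the averages of $\sin q_{x,y}$. Reflection in the diagonal gives $\zeta_x=\zeta_y=\zeta$ and $\partial_\lambda\zeta_y=\pm\partial_\lambda\zeta_x$ at $\lambda=0$. In particular,

$$
r\equiv\langle\Psi'|R_{\mathbf k}|\Psi\rangle\simeq-\kappa t\zeta(k_x+k_y),\qquad \langle\Psi'|R^\dagger_{-\mathbf k}|\Psi\rangle\simeq-r.
$$

**Amplitude.** Equation (S10) has four contributions.

1. The polaron poles sum to $r\,\partial_\lambda(E-E')/\omega=O(kr)$ and can be dropped.
2. At threshold, the rest of the resolvent terms is the first-order change of $r$ due to the change of the state. It equals $-\kappa t(\partial_\lambda\zeta_x)(k_x\pm k_y)$.
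3. The commutator with $T^0$ gives $-\kappa\zeta(k_x\pm k_y)$.
4. The commutator with $T^1$ is $a\sigma_{-\mathbf k}+b\sigma^\dagger_{\mathbf k}$. By the equations of motion, the two operators have matrix elements $-r/\omega_{\mathbf k}$ and $r/\omega_{\mathbf k}$. The contribution is $-(a-b)r/\omega_{\mathbf k}$.

Put $k_x+k_y=\sqrt2k\cos\theta$ and $k_x-k_y=\sqrt2k\sin\theta$. In phase, $t(a-b)/\omega_{\mathbf k}=2$. Also $t\partial_\lambda\zeta=J\partial_J\zeta$, because $\zeta$ depends only on $J/t=4t/U$. Out of phase, $t(a-b)/\omega_{\mathbf k}\to2\sin2\theta$. Using $2\sin2\theta\cos\theta=\sin\theta+\sin3\theta$,

$$
\mathcal A_+=\sqrt2\,\kappa k\,(\zeta-J\partial_J\zeta)\cos\theta,\qquad \mathcal A_-=\sqrt2\,\kappa k\,(\zeta\sin3\theta-\zeta'\sin\theta). \tag{S12}
$$

The angular average of $|\mathcal A_\pm|^2$ is $4\epsilon_{\mathbf k}A_\pm/N$.

A spin rotation by $\pi/2$ about the Néel axis exchanges the magnon cones at $\mathbf 0$ and $\boldsymbol\pi$. It mixes only the polarons at $\pm\mathbf p$, which have equal rates. The second cone therefore doubles the result:

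$$
\chi''_\pm=2\pi\delta\int\frac{\epsilon\,d\epsilon}{\pi}\,4\epsilon A_\pm\,\delta(\omega-2J\epsilon)=\delta A_\pm\frac{\omega^2}{J^3}.
$$

This is Eq. (12). Omitting contribution 2 and squaring contributions 3 and 4 separately gives $A_+=(1+4)\zeta^2$ and $A_-=(1+2)\zeta^2$, as quoted in the main text.

**SCBA values.** In a non-empty string, shift the last momentum by $\boldsymbol\pi$. The last vertex changes sign, while $G$ and $\omega_{\mathbf k}$ are unchanged. Thus $\psi_s^2$ is unchanged, whereas $\sin q_x$ and $\sin q_y$ change sign. Only the root contributes, and $\zeta_x=\zeta_y=Z$.

The argument also applies for $t_x\ne t_y$, in the corresponding magnon basis. Diagonal reflection makes $Z$ even in the out-of-phase $\lambda$, so $\zeta'=0$. This gives Eq. (13).

## D: Sum rules

For Eq. (1), $T_\pm=-K_\pm-(2J/t)Q_\pm$, with $K_\pm=\sum_b\eta_bK_b$ and $Q_\pm=\sum_b\eta_bQ_b$. Here $\eta_b=1$ on $x$ bonds and $\eta_b=\pm1$ on $y$ bonds. We write $K_{x,y}$ and $Q_{x,y}$ for the sums over one bond direction.

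For Hermitian $A,B$ and Gibbs weights $p_m$, define

$$
(A,B)=\frac1N\langle[A,[H,B]]\rangle=\frac1N\sum_{m,n}(p_m-p_n)(E_n-E_m)A_{mn}B_{nm}. \tag{S13}
$$

This form is symmetric and positive semidefinite, and $M_\pm=(T_\pm,T_\pm)$.

**Proof of (i).** Since $tT_+=H-JQ$,

$$
M_+=\frac{J^2}{tN}\langle[Q,[Q,K]]\rangle.
$$

The operator $K$ is a sum of $4N$ directed hops $V_{ij}=\sum_\sigma\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}$. Fix one of them. Let $Q_0$ contain the bonds touching neither $i$ nor $j$. Let $A=\sum_lQ_{jl}$ run over the three other neighbours of $j$, and let $B=\sum_lQ_{jl}$ run over the three other neighbours of $i$.

The hop carries the spin from $j$ to $i$, so $QV_{ij}=V_{ij}(Q_0+B)$ and $V_{ij}Q=V_{ij}(Q_0+A)$. With $\Delta=B-A$,

$$
[Q,V_{ij}]=V_{ij}\Delta,\qquad [Q,[Q,V_{ij}]]=V_{ij}\big(\Delta^2+[A,B]+[Q_0,\Delta]\big). \tag{S14}
$$

By addition of angular momenta, the sum of singlet projectors between one spin and $z$ others is at most $(z+1)/2$. Thus $0\le A,B\le2$ and $\|\Delta^2\|\le4$.

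Positive operators obey $\|[A,B]\|\le\|A\|\|B\|/2$, as one sees by subtracting half the norm from each. This gives $\|[A,B]\|\le2$. Each of the six projectors in $\Delta$ fails to commute only with the three bonds of $Q_0$ that meet at $l$. The same inequality then gives $\|[Q_0,\Delta]\|\le6$.

The double commutator in Eq. (S14) therefore has norm at most 12. It is unchanged when multiplied by $1-n_j$ on the left and by $1-n_i$ on the right. By Cauchy-Schwarz and translation invariance, its average is at most $12\delta$ in modulus. Summing over the $4N$ hops proves Eq. (15).

**Proof of (ii).** We use three standard facts about finite-range spin systems on the infinite lattice [17].

- Local operators form a core for the generator of the dynamics.
- A state $\varrho$ is an equilibrium (KMS) state at inverse temperature $\beta$ if and only if $\beta\varrho(A^\dagger[H,A])\ge\varrho(A^\dagger A)\ln[\varrho(A^\dagger A)/\varrho(AA^\dagger)]$ for all local $A$.
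- For $0<\beta<\infty$, an automorphism that preserves a KMS state commutes with the time evolution.

Suppose (ii) fails. Then there is a sequence with $L\to\infty$, $\delta\to0$, and $M_-\to0$.

For a spin operator $A$ on a finite set $\Lambda$, consider $\langle AP_\Lambda\rangle$, where $P_\Lambda$ projects on states without holes in $\Lambda$. Enlarging $\Lambda$ changes this by $O(\delta)$. Along a subsequence these averages therefore define a state $\varrho$ of the infinite spin-1/2 lattice.

The operators $AP_\Lambda$ conserve the hole number, so the inequality above holds for them in each finite Gibbs state. Hopping terms contribute $O(\delta)$, and the right-hand side is lower semicontinuous. Hence $\varrho$ is a KMS state of the Heisenberg Hamiltonian $-JQ$.

For Hermitian $A$, let $B$ be the sum of all translates of $AP_\Lambda$. By locality, $(B,B)$ is bounded uniformly in $L$, so

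$$
|(B,T_-)|^2\le(B,B)\,M_-\to0.
$$

On the other hand,

$$
(B,T_-)\to-\frac{4J^2}{t}\,\varrho\big([A,[Q_x,Q_y]]\big).
$$

Thus $\varrho([A,Y])=0$ for all local $A$, where $Y=i[Q_x,Q_y]$ is a finite-range interaction. The flow generated by $Y$ preserves $\varrho$ and so commutes with the Heisenberg dynamics. Differentiating gives $[[Q,Y],A]=0$ for all local $A$.

Every traceless local operator $F$ is a sum of commutators of local operators. Hence $\text{tr}([Q,Y]F)=0$, where tr is the normalised trace. Choose $F=Q_b-1/4$ on an $x$ bond. Translation invariance and cyclicity give

$$
0=\text{tr}\big(i[Q,Y]F\big)=\text{tr}\,Y^2\ \text{per site}.
$$

But $Y$ is a signed sum of mutually orthogonal operators $\mathbf S_1\cdot(\mathbf S_2\times\mathbf S_3)$ on right-angle corners. There are four per site, each with mean square $3/32$. So $\text{tr}\,Y^2=3/8$ per site, a contradiction.

**Proof of (iii).** By Eq. (S13), $TM_\pm$ tends to the infinite-temperature mean square modulus, per site, of

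$$
[H,T_\pm]=t[K,K_\pm]+J\sum_{b,b'}(2\eta_{b'}-\eta_b)[K_b,Q_{b'}]+\frac{2J^2}t[Q,Q_\pm]. \tag{S15}
$$

The three terms move a hole along a diagonal, along a bond, and not at all. They are therefore orthogonal, as are distinct moves within each term. In phase, only the middle term is present.

As $L\to\infty$, sites are independently occupied with probability $n=1-\delta$. A given move is allowed with probability $\delta n$. The singlet projectors between the moving spin and distinct other sites are uncorrelated, with mean $n/4$ and variance $s^2=n(4-n)/16$.

*Middle term.* Each hop is multiplied by $\pm J$ times the six projectors of $\Delta$, now with weights. In phase all weights are 1. Out of phase they are 1 for the two collinear neighbours and $-3$ for the four perpendicular ones. The means cancel between $i$ and $j$. With four hops per site, the contribution is $4\delta nJ^2s^2$ times 6 in phase, and times 38 out of phase.

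*First term.* We have $[K,K_-]=-2[K_x,K_y]$. A diagonal move from $j$ through an intermediate site $l$ carries the factor $\{\tilde c_{l\sigma},\tilde c^\dagger_{l\sigma'}\}$. This is 1 if $l$ is empty and a spin exchange otherwise, that is, $1-2Q_{jl}$. The two paths enter with opposite signs, so their difference has mean square $8s^2$. With four diagonal moves per site, the contribution is $4t^2\cdot4\delta n\cdot8s^2$.

*Last term.* We have $[Q,Q_-]=2iY$, and each corner must be fully occupied. The contribution is $(16J^4/t^2)(3/8)n^3$.

Collecting terms,

$$
TM_+\to\tfrac32J^2\,\delta n^2(3+\delta),\qquad TM_-\to\big(8t^2+\tfrac{19}2J^2\big)\,\delta n^2(3+\delta)+\frac{6J^4}{t^2}n^3. \tag{S16}
$$

Their ratio is Eq. (16).
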